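\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,thm-restate,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dep}{\operatorname{depth}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Every Tree Cover Can Be Made Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover is measured by its \emph{stretch}, its \emph{size} and its \emph{lightness}. Covers with stretch $1+\eps$ and constant size exist for Euclidean metrics [Arya et al., STOC'95], doubling metrics [Bartal et al., ICALP'19] and minor-free metrics [Chang et al., SODA'24]. For doubling metrics, Chang et al.\ [STOC'25] achieved constant lightness as well. Bhore and Milenkovi\'c [ICALP'25] then showed that light covers give the optimal tradeoff between the lightness and the hop-diameter of spanners. This raises a basic question: \textit{Which metrics have light tree covers?}

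We show that all metrics with tree covers do. If a metric has a cover with $\gamma$ trees and stretch $t$, then it has a cover with $\mathrm{poly}(\gamma,t,1/\eps)$ trees and stretch $(1+\eps)t$ in which every tree weighs at most \emph{twice} the minimum spanning tree. The constant $2$ is optimal. In particular, minor-free metrics have light $(1+\eps)$-covers of constant size, and $(1+\eps)$-spanners with hop-diameter $k$ and lightness $O(kn^{2/k})$ for every $k$. In $\mathbb R^d$, a sharper form of the reduction gives a cover whose size and total weight are both optimal up to a factor $O_d(\log^2(1/\eps))$.
\end{abstract}

\section{Introduction}
Consider a metric space $(X,\delta)$ on $n\ge2$ points, and let $W$ be the weight of its minimum spanning tree (MST). For a weighted graph $H$, we write $w(H)$ for its weight and $\delta_H$ for its shortest-path distance. Unless stated otherwise, an edge $uv$ between points of $X$ has weight $\delta(u,v)$. A graph $H$ on $X$ is a \emph{$t$-spanner} if it joins every two points $u,v$ by a path of length at most $t\,\delta(u,v)$. It has \emph{hop-diameter} $k$ if these paths can be chosen with at most $k$ edges. Its \emph{lightness} is $w(H)/W$.

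A tree cover asks for more: each short path must lie inside one of a few trees. A weighted forest is \emph{dominating} if it contracts no distance between the points of $X$ that it contains. Its other vertices are \emph{Steiner points}. A \emph{$(\gamma,t)$-tree cover} consists of at most $\gamma$ dominating trees, each containing $X$, such that every pair $u,v$ satisfies $\delta_T(u,v)\le t\,\delta(u,v)$ in some tree $T$. The number of trees is its \emph{size}, and $t$ is its \emph{stretch}. The cover is \emph{$L$-light} if each tree weighs at most $LW$, and \emph{non-Steiner} if each tree has vertex set $X$.

The size of tree covers has been studied for thirty years. Constantly many trees give stretch $1+\eps$ in Euclidean spaces of fixed dimension~\cite{ADM95,CCL24b}, in doubling metrics~\cite{BFN22}, and in the shortest-path metrics of planar~\cite{CCL23} and minor-free graphs~\cite{CCL24a}. For constant stretch in minor-free graphs, three trees suffice~\cite{LPTT26}. General metrics have $(O(sn^{1/s}),O(s))$-tree covers for all $s\ge1$~\cite{MN07}; see~\cite{PPT26} for the regime of very few trees.

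Much less is known about lightness. For spanners, Le and Solomon~\cite{LS23} gave a general transformation from sparse constructions to light ones. It does not apply to tree covers: a spanner can reuse its short edges at larger scales, whereas in a tree such reuse creates cycles. Light covers were open even in the Euclidean plane until Chang et al.~\cite{CCL25} constructed, in doubling dimension $d$, a $(1+\eps)$-cover with $\eps^{-\tilde O(d)}$ trees of lightness $\eps^{-O(d)}$. They cover a light spanner by its own spanning trees, and their proof depends on the doubling property. For minor-free graphs, the same route gives $O(\log^2n)$ light trees, by combining~\cite{BLW17} with~\cite{ES25}.

Light covers also govern the tradeoff between lightness and hop-diameter, which was studied in~\cite{ADM95,DES10,ES15}. Bhore and Milenkovi\'c~\cite{BM25} turned an $L$-light cover with $\gamma$ trees into a spanner with hop-diameter $k$ and lightness $O(\gamma L\cdot kn^{2/k})$. For $k\le\log n$, they showed that $\Omega(kn^{2/k})$ is necessary already for evenly spaced points on a line. Their framework applies wherever a light cover is available, and they used it for doubling metrics.

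\begin{question}\label{q}
Does every metric with a small tree cover have a small \emph{light} tree cover of almost the same stretch?
\end{question}

\subsection{Our contributions}
We answer Question~\ref{q} affirmatively, with no further assumption on the metric. The proof is completed in Section~\ref{sec:two}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\eps\in(0,1)$. Every finite metric with a $(\gamma,t)$-tree cover has a $2$-light tree cover with $(2\gamma t/\eps)^{O(1)}$ trees and stretch $(1+\eps)t$. If the given cover is non-Steiner, then so is the new one.
\end{restatable}

No smaller constant can replace $2$, however many trees are allowed (Section~\ref{sec:lb}).

\begin{restatable}{theorem}{lbthm}\label{thm:lb}
For every $\eps\in(0,1/4)$ there is a weighted cycle such that every tree cover of its metric with stretch $1+\eps$ contains a tree of weight at least $(2-5\eps)W$.
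\end{restatable}

Theorem~\ref{thm:main} comes from a reduction that allows heavier trees but uses far fewer of them (Section~\ref{sec:cover}). It takes an auxiliary $(\gamma_0,t_0)$-tree cover, whose stretch does not affect the final stretch. One may always take $(\gamma_0,t_0)=(\gamma,t)$. In Euclidean, doubling and minor-free metrics, $\gamma_0$ and $t_0$ can be chosen independently of $\eps$.

\begin{restatable}{theorem}{sharpthm}\label{thm:sharp}
Let $\eps\in(0,1)$. Suppose that $X$ has a $(\gamma,t)$-tree cover and a $(\gamma_0,t_0)$-tree cover, and let $b=t_0\gamma_0^7$. Then $X$ has a tree cover with stretch $(1+\eps)t$, lightness $O((t+b)/\eps)$ and size $O\big(\gamma_0^2(\gamma+1/\eps)\log(2bt/\eps)\big)$. If every subset of $X$ has a non-Steiner $(\gamma,t)$-tree cover, then the new cover is non-Steiner.
\end{restatable}

The following consequences are proved in Section~\ref{sec:app}. First, the lightness hypothesis can be removed from the framework of~\cite{BM25}, and its tradeoff extends to all minor-free metrics.

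\begin{corollary}\label{cor:hop}
If $X$ has a non-Steiner $(\gamma,t)$-tree cover, then for all $k\ge1$ and $\eps\in(0,1)$ it has a $(1+\eps)t$-spanner with hop-diameter $k$ and lightness $(2\gamma t/\eps)^{O(1)}\cdot kn^{2/k}$.
\end{corollary}

\begin{restatable}{theorem}{minorthm}\label{thm:minor}
For every $\eps\in(0,1)$, the metric of a connected weighted $K_h$-minor-free graph has a non-Steiner $2$-light $(O_{h,\eps}(1),1+\eps)$-tree cover. For every $k\ge1$, it has a $(1+\eps)$-spanner with hop-diameter $k$ and lightness $O_{h,\eps}(kn^{2/k})$.
\end{restatable}

Since paths are minor-free, the dependence on $n$ and $k$ is optimal for $k\le\log n$. For other families we obtain the following bounds.

\begin{corollary}\label{cor:classes}
Let $\eps\in(0,1/2)$.
\begin{enumerate}[label=(\roman*),nosep]
\item For $d\ge2$, finite subsets of $\mathbb R^d$ have non-Steiner $O_d(1/\eps)$-light covers with stretch $1+\eps$ and $O_d(\eps^{1-d}\log^2(1/\eps))$ trees.
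\item Planar metrics have $O(1/\eps)$-light $(O(\eps^{-3}\log^2(1/\eps)),1+\eps)$-tree covers.
\item Metrics of doubling dimension $d\ge1$ have $2$-light $(\eps^{-O(d)},1+\eps)$-tree covers.
\item For $1\le s\le\log n$, all $n$-point metrics have $2$-light $(n^{1/s}\log^{O(1)}n,O(s))$-tree covers.
\end{enumerate}
\end{corollary}

A $(1+\eps)$-spanner in $\mathbb R^d$ may need $\Omega_d(n\eps^{1-d})$ edges and lightness $\Omega_d(\eps^{-d})$~\cite{LS19}. Hence both the size and the total weight in (i) are optimal up to $O_d(\log^2(1/\eps))$. Part (iii) lowers the lightness in~\cite{CCL25} from $\eps^{-O(d)}$ to $2$. That paper has two guarantees that we do not obtain: its trees can have bounded degree, and for graph inputs they can be subgraphs of the input.

\paragraph{Techniques.}
We simplify the MST scale by scale and keep track of where it fails to look like an isolated straight path. Each such place lets us shorten the tree, so these places have small total size over all scales together. One light tree serves all pairs that lie in straight places. The given cover is used only on nets of the other places.

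Charging to a decreasing MST potential follows the analysis of light spanners in~\cite{CW16,BLW17,LS23}, and the distinction between straight and non-straight places is in the spirit of Jones's traveling salesman theorem~\cite{Jon90}. Slightly bent places are handled by a variant of shallow-light trees~\cite{KRY95}. Splitting the scales into well-separated classes, and using several partitions to fit the scales together, are ideas from~\cite{BFN22,CCL23}.

\section{Skeletons of arbitrary metrics}\label{sec:skel}
This section proves a structural lemma that holds in every metric. All its trees have their vertices in $X$. Here and in Section~\ref{sec:cover}, we assume $\eps\le1/10$, and $O(\cdot)$ hides absolute constants.

For $Y\subseteq X$ and $\Delta>0$, let $\|Y\|_\Delta$ be the minimum of $\sum_T(w(T)+\Delta)$ over families of trees that together contain $Y$. This quantity is monotone and subadditive in $Y$. An \emph{$r$-piece} is the vertex set of a path of length at most $r$.

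\begin{claim}\label{clm:pieces}
For $0<r\le\Delta$, the set $Y$ has a partition into at most $2\|Y\|_\Delta/r$ $r$-pieces. In particular, a subset of $Y$ with pairwise distances greater than $r$ has at most $2\|Y\|_\Delta/r$ points.
\end{claim}
\begin{proof}
Cut an Euler tour of each tree $T$ into at most $1+2w(T)/r$ intervals of length at most $r$. Then skip repeated points and points outside $Y$.
\end{proof}

For a tree $\Omega$ with two distinguished vertices $a,a'$, called its \emph{ends}, define its \emph{excess} as $\ex(\Omega)=w(\Omega)-\delta(a,a')$. A tree of small excess is close to a line.

\begin{claim}\label{clm:line}
There is a map $\pi:V(\Omega)\to\mathbb R$ such that $\delta_\Omega(x,y)\le|\pi(x)-\pi(y)|\le\delta(x,y)+2\ex(\Omega)$ for all vertices $x,y$.
\end{claim}
\begin{proof}
Walk from $a$ to $a'$, traversing the edges of the $a$--$a'$ path once and all other edges twice. The walk has length $\Lambda\le\delta(a,a')+2\ex(\Omega)$. Let $\pi(x)$ be the time of the first visit to $x$. The first inequality is clear. For $\pi(x)\le\pi(y)$, the second follows from $\delta(a,a')\le\pi(x)+\delta(x,y)+\Lambda-\pi(y)$.
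\end{proof}

\begin{lemma}\label{lem:skel}
Let $\Delta_0<\dots<\Delta_I<2W$ be a geometric progression with ratio $\mu\ge320/\eps$. There are a tree $T_0$ on $X$ of weight $O(W/\eps)$, sets $X=V_0\supseteq\dots\supseteq V_{I+1}$, and for every $i\le I$ a set $C_i\subseteq V_i$ and a family $\mathcal B_i$ of subsets of $V_i$, with the following properties. Put $A_i=C_i\cup\bigcup\mathcal B_i$.
\begin{enumerate}[label=(\alph*)]
\item Every point of $X$ is within distance $80\Delta_i$ of $V_{i+1}$.
\item If $\delta(u,v)\le\Delta_i$ and some point of $V_i\setminus A_i$ is within distance $3\eps\Delta_i$ of $u$, then $\delta_{T_0}(u,v)\le\delta(u,v)+3\eps\Delta_i$.
\item Every $B\in\mathcal B_i$ has diameter at most $4\Delta_i$. It comes with a tree $\Omega_B$ with two ends, of weight at most $40\Delta_i$, that contains all points of $V_i$ within distance $4\Delta_i$ of $B$.
\item We have $\sum_i\|C_i\|_{\Delta_i}=O(W)$ and
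\[
\sum_i\Big(\|A_i\|_{\Delta_i}+\|V_i\setminus V_{i+1}\|_{\Delta_i}+\sum_{B\in\mathcal B_i}\big(\Delta_i+\ex(\Omega_B)/\eps\big)\Big)=O(W/\eps).
\]
\end{enumerate}
\end{lemma}

We begin with a single scale $\Delta$. Let $M$ be a tree on a set $V\subseteq X$, rooted at a point $o$. An edge is \emph{long} if it weighs more than $\Delta$, and \emph{short} otherwise. Let $\lambda$ be one plus the number of long edges.

\paragraph{Blocks and windows.}
The \emph{trunk} consists of $o$ and of each edge that, together with all edges below it, weighs more than $\Delta$. It is a subtree and contains all long edges. A \emph{twig} is a non-trunk edge leaving a trunk vertex, together with everything below that edge. Each twig weighs at most $\Delta$.

A \emph{tip} is a trunk vertex other than $o$ that has no trunk child and has a short parent edge. Let $\ell$ be the number of tips. The \emph{junctions} are $o$, the endpoints of long edges, and the trunk vertices that do not have exactly one trunk child. There are $O(\ell+\lambda)$ junctions. They divide the short trunk edges into $O(\ell+\lambda)$ paths, called \emph{strands}. Cut each strand greedily into edge-disjoint \emph{segments} of weight between $\Delta$ and $3\Delta$. A strand lighter than $\Delta$ is a single segment.

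A \emph{block} is either a junction with its twigs, or a segment with the twigs at those of its vertices that are neither junctions nor its top vertex. Blocks are subtrees, they cover $V$, and each twig lies in exactly one of them.

Suppose that the segment of a block $B$ has at least seven more segments on each side in its strand. Then the \emph{window} $\Omega_B$ is the path formed by the $13$ segments centered at that segment, together with the twigs at the interior vertices of this path. Its ends are the endpoints of the path. Other blocks have no window. The path weighs at most $39\Delta$ and the twigs weigh at most $\ex(\Omega_B)$ in total, so
\begin{equation}\label{eq:window}
w(B)\le3\Delta+\ex(\Omega_B)\qquad\text{and}\qquad w(\Omega_B)\le39\Delta+\ex(\Omega_B).
\end{equation}
Each edge lies in at most $13$ windows. Windows contain no junctions. Thus numbering the segments of each strand modulo $14$ splits the windows into $14$ \emph{classes}, each consisting of vertex-disjoint windows.

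A block $B$ is \emph{crowded} if one of the following holds:
\begin{enumerate}[label=(C\arabic*),nosep]
\item it has no window;
\item it has a window and $\ex(\Omega_B)>\Delta$;
\item it has a window, and some point of $V$ outside $\Omega_B$ is within distance $4\Delta$ of a vertex of $B$.
\end{enumerate}

\begin{claim}\label{clm:step}
There is a tree $M'$ on a set $V'$, with $o\in V'\subseteq V$ and $w(M')\le w(M)$, such that the following hold for $E=w(M)-w(M')+\lambda\Delta$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every vertex of $V$ is within distance $40\Delta$ of $V'$ in $M$, and $\|V\setminus V'\|_\Delta=O(E/\eps)$.
\item $M'$ has at most $E/(\eps\Delta)$ edges outside $M$, each of weight at most $40\Delta$.
\item The excesses of the windows with excess greater than $\eps\Delta$ sum to $O(E)$.
\item The sum of $w(B)+\Delta$ over the crowded blocks is $O(E)$.
\end{enumerate}
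\end{claim}
\begin{proof}
We modify $M$ in three separate ways, which reduce its weight by $D_1,D_2,D_3\ge0$. We let $M'$ be the lightest of the three results. Then $D_1,D_2,D_3\le E$.

\medskip\noindent\textit{Modification 1: pruning.}
Delete the twigs of all blocks of type (C1). The tips are now leaves; delete them too. A tip's parent edge and twigs together weigh more than $\Delta$, so $D_1\ge\ell\Delta$. There are $O(\ell+\lambda)$ blocks of type (C1), and their twigs weigh at most $D_1$. Hence the sum of $w(B)+\Delta$ over these blocks is $O(E)$. They contain all deleted vertices, and each deleted vertex is within distance $2\Delta$ in $M$ of a remaining one. No edge is added. So this tree satisfies (i) and (ii).

\medskip\noindent\textit{Modification 2: straightening.}
Among the windows with excess greater than $\eps\Delta$, take those of the class with the largest total excess. Replace each of them by a single edge between its ends. Then $D_2$ is the total excess of the replaced windows, so the sum in (iii) is at most $14D_2$. This proves (iii). At most $D_2/(\eps\Delta)$ windows are replaced, and they contain all deleted vertices. By \eqref{eq:window}, this tree satisfies (i) and (ii). Also, a block of type (C2) has $w(B)+\Delta\le5\ex(\Omega_B)$, so these blocks contribute $O(E)$ to (iv).

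\medskip\noindent\textit{Modification 3: reconnecting.}
For each block $B$ of type (C3), choose $x_B$ on its segment and $y_B\in V$ outside $\Omega_B$ with $\delta(x_B,y_B)\le5\Delta$. Restrict to the class that has the most such blocks, and draw an arc $B\to B'$ if $y_B$ lies in $\Omega_{B'}$. This digraph has no loops and has out-degree at most one, so it is $3$-colorable. Select a largest color class, and let $m$ be its size. There are at most $42m$ blocks of type (C3). The selected windows are vertex-disjoint, and none contains the point $y_B$ of a selected block.

A selected block has two \emph{arms}: the paths from $x_B$ to the ends of $\Omega_B$, each with the twigs at its interior vertices. An arm weighs at least $6\Delta$ and meets the rest of $M$ only in its two endpoints. Delete all $2m$ arms, keeping their endpoints. This leaves $2m+1$ components. For each selected $B$, one of them consists of $x_B$ and its twigs, and these $m$ components contain no selected point $y_{B'}$. Adding the $m$ edges $x_By_B$ therefore gives a forest with $m+1$ components. Restoring all arms would connect it, so restoring a suitable set of $m$ arms gives a tree.

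Exactly $m$ arms stay deleted. Hence $D_3\ge6m\Delta-5m\Delta=m\Delta$, and the deleted arms weigh at most $D_3+5m\Delta\le6D_3$. So this tree satisfies (i) and (ii). Finally, by \eqref{eq:window}, the blocks of type (C3) that are not of type (C2) contribute at most $42m\cdot5\Delta=O(E)$ to (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skel}]
Let $M_0$ be the MST. Obtain $M_{i+1}$ from $M_i$ by Claim~\ref{clm:step} with $\Delta=\Delta_i$, and let $E_i,\lambda_i$ be the corresponding values. We call the trees $M_i$ \emph{skeletons} and set $V_i=V(M_i)$.

An edge created before level $i$ weighs at most $40\Delta_{i-1}\le\Delta_i$. So the long edges of $M_i$ are MST edges. An MST edge $e$ contributes $\sum_{i:\Delta_i<w(e)}\Delta_i\le2w(e)$ to $\sum_i\lambda_i\Delta_i$, and $\sum_i\Delta_i\le4W$. The weight reductions telescope, so
\begin{equation}\label{eq:budget}
\textstyle\sum_iE_i\le7W.
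\end{equation}

Let $P_i$ be a shortest-path forest of $M_i$ rooted at the set $V_{i+1}$, and let $T_0=M_{I+1}\cup\bigcup_iP_i$. This is a tree on $X$. Each of its edges is an MST edge or was created at some level, so $w(T_0)=O(W/\eps)$ by (ii) and \eqref{eq:budget}. Starting at $u\in X$ and following $P_0,\dots,P_{i-1}$ to their roots, we reach a point $u_i\in V_i$. Here $u_0=u$, and for $i\ge1$ we have $\delta_{T_0}(u,u_i)\le80\Delta_{i-1}$. This proves (a). It also gives $\delta_{T_0}(u,u_i)\le\eps\Delta_i/4$ for all $i\le I$.

Let $C_i$ be the set of vertices of the crowded blocks of $M_i$. A block that is not crowded is \emph{bent} if $\ex(\Omega_B)>\eps\Delta_i$ or if $\Omega_B$ is not a subgraph of $T_0$. Let $\mathcal B_i$ consist of the vertex sets of the bent blocks. Since these are not crowded, (c) follows from \eqref{eq:window}.

For (b), take a block $B$ containing the given point of $V_i\setminus A_i$. It is neither crowded nor bent. Both $u_i$ and $v_i$ are within distance $4\Delta_i$ of that point, so they lie in $\Omega_B\subseteq T_0$. Claim~\ref{clm:line} gives
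\[
\delta_{T_0}(u,v)\le\eps\Delta_i/2+\delta(u_i,v_i)+2\eps\Delta_i\le\delta(u,v)+3\eps\Delta_i.
\]

We turn to (d). The bounds for $C_i$ and $V_i\setminus V_{i+1}$ follow from (iv), (i) and \eqref{eq:budget}. A bent block with $\ex(\Omega_B)>\eps\Delta_i$ contributes at most $2\ex(\Omega_B)/\eps$ to the inner sum, and these terms total $O(W/\eps)$ by (iii).

Any other bent block contributes at most $2\Delta_i$, and its window has an edge outside $T_0$. Such an edge is \emph{dropped} at some level $j\ge i$, meaning that it lies in $M_j$ but in neither $M_{j+1}$ nor $P_j$. The forest $P_j$ has $|V_j|-|V_{j+1}|$ edges and shares none with $M_{j+1}$. Counting edges, the number dropped at level $j$ equals the number of edges of $M_{j+1}$ outside $M_j$, which is at most $E_j/(\eps\Delta_j)$. These blocks thus contribute at most
\[
\sum_i2\Delta_i\cdot13\sum_{j\ge i}\frac{E_j}{\eps\Delta_j}=O\Big(\sum_jE_j/\eps\Big)=O(W/\eps).
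\]
The bound for $A_i$ now follows from $\|A_i\|_{\Delta_i}\le\|C_i\|_{\Delta_i}+5\Delta_i|\mathcal B_i|$.
\end{proof}

\section{From tree covers to light tree covers}\label{sec:cover}
Our goal in this section is the following theorem.
\sharpthm*

We will use a standard way of cutting a tree at one scale.

\begin{claim}\label{clm:chop}
For every $L>0$, a weighted tree has two spanning subforests with components of diameter at most $8L$, such that every path of length at most $L$ lies in one of the two.
\end{claim}
\begin{proof}
Root the tree, and let $\dep$ denote weighted depth. For $e\in\{0,1\}$, forest $e$ keeps the edges whose endpoints have the same value of $\lfloor(\dep+2eL)/(4L)\rfloor$. The two forests cut at alternate multiples of $2L$, and the depths on a path of length at most $L$ cross at most one such multiple.
\end{proof}

To serve a pair $u,v$, we will move both points to nearby net points and use a forest that serves those net points. Which forest works depends on the net points. They must therefore be determined independently of the edges chosen at smaller scales. The next lemma, a form of bounded Nagata dimension, makes this possible.

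\begin{lemma}\label{lem:part}
Suppose that $X$ has a $(\gamma_0,t_0)$-tree cover. There are $q=O(\gamma_0^2)$ and $1\le\beta=O(t_0\gamma_0^7)$ such that, for every $R>0$, there are $q$ partitions of $X$ into parts of diameter at most $R$ with the following property. For any two balls of radius $R/\beta$, one of the partitions splits neither ball.
\end{lemma}
\begin{proof}
Let $\rho=R/(10t_0)$ and $s=2\gamma_0$. Apply Claim~\ref{clm:chop} with $L=t_0\rho$ to each tree of the cover. We obtain $s$ partitions of $X$ into \emph{clusters} of diameter at most $8t_0\rho$, such that any two points within distance $\rho$ share a cluster. We regard clusters of different partitions as different. Let $\chi_x$ be the indicator vector of the $s$ clusters containing $x$, and define
\[
K_x=\{p\ge0:\ \langle p,\chi_y\rangle\ge1-\delta(x,y)/\rho\ \text{ for all }y\in X\},\qquad
\Phi(p)=\sum_C\big(p(C)^2+p(C)\big).
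\]
The set $K_x$ is closed and convex, and it contains $\chi_x$. Let $p_x$ minimize $\Phi$ on $K_x$. Then $\|p_x\|_1\le\Phi(\chi_x)=2s$. The constraint for $y=x$ shows that some coordinate of $p_x$ is at least $1/s$. If $p_x(C)>0$, then $C$ has a point within distance $\rho$ of $x$, since otherwise this coordinate could be set to zero.

Suppose that $\delta(x,x')\le\alpha\rho$ with $\alpha\le1$. The vector $p=p_{x'}+\alpha\chi_x$ belongs to $K_x$, because $\langle\chi_x,\chi_y\rangle\ge1$ whenever $\delta(x,y)\le\rho$. Moreover,
\[
\Phi(p_x)\le\Phi(p)=\Phi(p_{x'})+2\alpha\langle p_{x'},\chi_x\rangle+\alpha^2s+\alpha s\le\Phi(p_{x'})+6\alpha s.
\]
By symmetry, $\Phi(p_{x'})\le\Phi(p_x)+6\alpha s$. First-order optimality of $p_x$ gives $\|p-p_x\|_2^2\le\Phi(p)-\Phi(p_x)\le12\alpha s$. Hence $\|p_x-p_{x'}\|_\infty\le5\sqrt{\alpha s}$. Set $q=16s^2+1$ and $\alpha=1/(625s^3q^2)$, so that this bound equals $1/(5sq)$.

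For $1\le a\le q$, let $\theta_a=(1+a/q)/(2s)$. Partition $a$ groups the points $x$ according to the set $\{C:p_x(C)\ge\theta_a\}$. This set is nonempty, so each part has diameter at most $8t_0\rho+2\rho\le R$.

If partition $a$ splits the ball of radius $\alpha\rho$ around $x$, then some coordinate of $p_x$ is within $1/(5sq)$ of $\theta_a$. Such a coordinate is at least $1/(4s)$, and $p_x$ has at most $8s^2$ coordinates this large. Each is close to at most one threshold, as the thresholds are $1/(2sq)$ apart. So at most $16s^2<q$ partitions split one of two given balls. Take $\beta=10t_0/\alpha$.
\end{proof}

The construction uses the $(\gamma,t)$-tree cover only through the following single-scale property.

\begin{definition}\label{def:local}
For a given $\eps$, we say that $X$ \emph{has $g$ local forests of stretch $t$} if the following holds. Let $\Delta>0$ and $S\subseteq N\subseteq X$, where every point of $X$ is within distance $2\eps\Delta$ of $N$. Then there are $g$ dominating forests, whose vertices are points of $N$ or Steiner points, such that:
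\begin{itemize}[nosep]
\item each weighs at most $32t\Delta|S|$ and has components of diameter at most $16t\Delta$;
\item any two distinct $x,y\in S$ with $\delta(x,y)\le2\Delta$ are at distance at most $t\,\delta(x,y)+6\eps t\Delta$ in one of them.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:build}
Suppose that $X$ has a $(\gamma_0,t_0)$-tree cover and $g$ local forests of stretch $t$. Let $q$ and $\beta$ be as in Lemma~\ref{lem:part}. Then $X$ has a tree cover with stretch $(1+O(\eps))t$, lightness $O((t+\beta)/\eps)$ and size $O(q(g+1/\eps)\log(\beta t/\eps))$. It is non-Steiner if the local forests have no Steiner points.
\end{lemma}

We describe the construction and then prove the lemma through three claims. Let $\mu$ be the smallest power of two that is at least $c\beta t/\eps$, for a sufficiently large absolute constant $c$. The \emph{scale} of a pair $u\ne v$ is the power of two $\Delta$ with $\Delta/2<\delta(u,v)\le\Delta$. All scales are less than $2W$, and they lie in $\log_2\mu$ geometric progressions with ratio $\mu$. We treat each progression $\Delta_0<\dots<\Delta_I$ separately, and apply Lemma~\ref{lem:skel} to it.

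Let $N_i$ be a maximal subset of $V_i$ with pairwise distances greater than $\eps\Delta_i$. By Lemma~\ref{lem:skel}(a), every point of $X$ is within distance $2\eps\Delta_i$ of $N_i$. Put $J=g+\lceil82/\eps\rceil$.

\begin{claim}\label{clm:forests}
For each $i$ there are dominating forests $F_{i,1},\dots,F_{i,J}$, on points of $N_i$ and Steiner points of the local forests, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Each component meets $N_i$ and has diameter at most $16t\Delta_i$.
\item Any two distinct $x,y\in N_i\cap A_i$ with $\delta(x,y)\le2\Delta_i$ are at distance at most $t\,\delta(x,y)+6\eps t\Delta_i$ in some $F_{i,j}$.
\item For every $j$, we have $\sum_iw(F_{i,j})=O(tW/\eps)$.
\end{enumerate}
\end{claim}
\begin{proof}
The first $g$ forests are the local forests for $\Delta=\Delta_i$, $N=N_i$ and $S=N_i\cap C_i$, without the components that miss $N_i$. They give (ii) when $x,y\in C_i$. By Claim~\ref{clm:pieces}, $|S|\le2\|C_i\|_{\Delta_i}/(\eps\Delta_i)$, so (iii) follows from Lemma~\ref{lem:skel}(d).

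Call $x\in N_i$ a \emph{source} if it lies in some $B\in\mathcal B_i$, and fix one such $B$. We build a tree $Q_x$ on the points of $N_i$ within distance $2\Delta_i$ of $x$. They all lie in $\Omega_B$. Let $\pi$ be the map of Claim~\ref{clm:line} for $\Omega_B$, and for each such point $y\ne x$ put
\[
\sigma(y)=|\pi(y)-\pi(x)|-\delta(x,y)\in[0,2\ex(\Omega_B)].
\]
Group these points by the sign of $\pi(y)-\pi(x)$ and by $\lfloor\sigma(y)/(\eps\Delta_i)\rfloor$. For each group $y_1,y_2,\dots$, sorted by increasing $|\pi(y)-\pi(x)|$, add the path $x,y_1,y_2,\dots$ to $Q_x$. Its length up to $y_l$ is at most
\[
\delta(x,y_1)+|\pi(y_l)-\pi(y_1)|=\delta(x,y_l)+\sigma(y_l)-\sigma(y_1)\le\delta(x,y_l)+\eps\Delta_i.
\]
So $Q_x$ gives (ii) for all pairs containing $x$. It consists of at most $2+4\ex(\Omega_B)/(\eps\Delta_i)$ paths from $x$, each of length at most $3\Delta_i$. Hence it has diameter at most $6\Delta_i$ and weight $O(\Delta_i+\ex(\Omega_B)/\eps)$.

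By Lemma~\ref{lem:skel}(c) and Claim~\ref{clm:pieces}, at most $82/\eps$ points of $N_i$ lie within distance $4\Delta_i$ of a source, counting the source itself. Color the sources greedily with $\lceil82/\eps\rceil$ colors so that sources of equal color are more than $4\Delta_i$ apart. The trees $Q_x$ of one color are vertex-disjoint, and they form one of the remaining forests. Each $B\in\mathcal B_i$ contains at most one source of each color, so (iii) again follows from Lemma~\ref{lem:skel}(d).
\end{proof}

Apply Lemma~\ref{lem:part} with $R=\eps\Delta_i$, and let $r_i=\eps\Delta_i/\beta$. For $1\le a\le q$, define $\nu_{i,a}:X\to N_i$ by sending each part of partition $a$ to a point of $N_i$ nearest to that part. Then $\delta(z,\nu_{i,a}(z))\le3\eps\Delta_i$ for all $z$. A part contains at most one point of $N_i$, so $\nu_{i,a}$ fixes every point of $N_i$.

For each $a\le q$ and $j\le J$ we grow a forest into a tree $T_{a,j}$. Let $Y\subseteq X$ contain at most one point of each current component. To \emph{gather $Y$ at length $r$}, at level $i$, partition $Y$ into $r$-pieces by Claim~\ref{clm:pieces} and add the path of each piece. This adds weight at most $2\|Y\|_{\Delta_i}$. It merges the components meeting $Y$ into at most $2\|Y\|_{\Delta_i}/r$ \emph{gathered} components. If all components had diameter at most $d$, they now have diameter at most $2d+r$.

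\paragraph{Construction of $T_{a,j}$.}
Start with the edgeless forest on $X$. For $i=0,\dots,I$, do the following.
\begin{enumerate}
\item Choose a point of $A_i$ in each component that meets $A_i$, and gather these points at length $r_i/4$. In each gathered component that misses $N_i$, take one chosen point $z$ and add the edge from $z$ to $\nu_{i,a}(z)$.
\item Add $F_{i,j}$, using new vertices for its Steiner points.
\item Choose a point of $V_i\setminus V_{i+1}$ in each component that misses $V_{i+1}$, and gather these points at length $\Delta_i$. In each gathered component, join one chosen point to a nearest point of $V_{i+1}$.
\end{enumerate}
Finally, add MST edges between different components until the forest is a tree.

\begin{claim}\label{clm:weight}
Before level $i$, the current graph is a dominating forest, and each component meets $V_i$ and has diameter at most $r_i/4$. The final tree $T_{a,j}$ is dominating and weighs $O((t+\beta)W/\eps)$.
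\end{claim}
\begin{proof}
A path between points of $X$ splits into edges weighted by $\delta$ and paths of the forests $F_{i,j}$ between points of $X$. So the graph is always dominating. We prove the rest of the invariant by induction. It holds for $i=0$, as $V_0=X$.

After the gathering in Step 1, components have diameter at most $3r_i/4<\eps\Delta_i$, so each contains at most one point of $N_i$. Each further edge of Step 1 attaches a different component missing $N_i$ to a component meeting $N_i$. No cycle is created. Components now have diameter $O(\eps\Delta_i)$, and each still contains at most one point of $N_i$. Therefore Step 2 creates no cycle either, and it leaves components of diameter $O(t\Delta_i)$.

Every component still meets $V_i$, so the choices in Step 3 are possible. Each gathered component is attached by one edge, of weight at most $80\Delta_i$, to a component meeting $V_{i+1}$. The result is a forest whose components meet $V_{i+1}$ and have diameter $O(t\Delta_i)$. For large enough $c$, this is at most $\eps\mu\Delta_i/(4\beta)=r_{i+1}/4$.

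Step 1 adds weight at most $2\|A_i\|_{\Delta_i}+(8\|A_i\|_{\Delta_i}/r_i)\cdot3\eps\Delta_i=O(\beta\|A_i\|_{\Delta_i})$. Step 2 adds $w(F_{i,j})$, and Step 3 adds $O(\|V_i\setminus V_{i+1}\|_{\Delta_i})$. The final MST edges weigh at most $W$. Summing with Lemma~\ref{lem:skel}(d) and Claim~\ref{clm:forests}(iii) gives the weight bound.
\end{proof}

\begin{claim}\label{clm:stretch}
Every pair $u,v$ of scale $\Delta_i$ has stretch at most $(1+O(\eps))t$ in $T_0$ or in some $T_{a,j}$.
\end{claim}
\begin{proof}
If a point of $V_i\setminus A_i$ lies within distance $3\eps\Delta_i$ of $u$ or $v$, we use $T_0$ and Lemma~\ref{lem:skel}(b). So assume that all points of $V_i$ within that distance of $u$ or $v$ belong to $A_i$.

Choose $a$ so that $\nu=\nu_{i,a}$ is constant on each of the balls of radius $r_i$ around $u$ and $v$. Let $x=\nu(u)$ and $y=\nu(v)$. Then $x,y\in N_i\cap A_i$ and $\delta(x,y)\le\delta(u,v)+6\eps\Delta_i\le2\Delta_i$. Choose $j$ by Claim~\ref{clm:forests}(ii), or arbitrarily if $x=y$.

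Consider level $i$ in the construction of $T=T_{a,j}$. The component of $u$ contains a point of $V_i$ within distance $r_i/4$ of $u$. This point belongs to $A_i$, so the component takes part in the gathering of Step 1. All points of $X$ in the gathered component are within distance $r_i$ of $u$, so $\nu$ maps them to $x$. If one of them belongs to $N_i$, it is $x$ itself. Otherwise Step 1 joins the component to $x$. In both cases $\delta_T(u,x)\le4\eps\Delta_i$. Likewise $\delta_T(v,y)\le4\eps\Delta_i$. Since $T$ contains $F_{i,j}$,
\[
\delta_T(u,v)\le8\eps\Delta_i+t\,\delta(x,y)+6\eps t\Delta_i\le t\,\delta(u,v)+20\eps t\Delta_i\le(1+40\eps)\,t\,\delta(u,v).\qedhere
\]
\end{proof}

Altogether we use at most $(1+qJ)\log_2\mu$ trees, and all their Steiner points come from the local forests. This proves Lemma~\ref{lem:build}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We show that $X$ has $2\gamma$ local forests of stretch $t$. Given a nonempty set $S$, take a $(\gamma,t)$-tree cover of $S$, non-Steiner if one exists. Some cover exists: in the cover of $X$, regard all vertices outside $S$ as Steiner points. In each tree, repeatedly remove Steiner leaves and suppress Steiner points of degree two. This preserves distances on $S$ and leaves fewer than $2|S|$ edges. Now apply Claim~\ref{clm:chop} with $L=2t\Delta$. The resulting forests satisfy Definition~\ref{def:local}, since each of their edges weighs at most $16t\Delta$. The theorem follows from Lemma~\ref{lem:build}, with $\eps$ scaled down by a constant.
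\end{proof}

\section{Upper bound of two on the lightness}\label{sec:two}
We now prove the main theorem.
\mainthm*

Two steps remain. The first trades lightness for size.

\begin{lemma}\label{lem:two}
Let $L\ge1$ and $\eps\in(0,1)$. If $X$ has an $L$-light $(\gamma,t)$-tree cover, then it has a $2$-light $(O(\gamma L^2/\eps^2),(1+\eps)t)$-tree cover. If the former is non-Steiner, so is the latter.
\end{lemma}
\begin{proof}
Let $T$ be a tree of the cover. By cutting an Euler tour, cover its vertices by $O(L/\eps)$ subtrees of weight at most $\eps W/4$. For any two of these subtrees, possibly equal, let $T'$ be the smallest subtree of $T$ containing both. If $T'$ meets $X$ and $w(T')\le W$, extend it by MST edges to a tree containing $X$. This tree is dominating and weighs at most $2W$. The new cover consists of all these trees and the MST.

Let $\delta_T(u,v)\le t\,\delta(u,v)$, and consider $T'$ for two subtrees containing $u$ and $v$. If $w(T')\le W$, its extension preserves $\delta_T(u,v)$. Otherwise $W<w(T')\le\eps W/2+\delta_T(u,v)$. Then the MST joins $u$ and $v$ by a path of length at most $W\le(1+\eps)\delta_T(u,v)$.
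\end{proof}

The second step avoids Steiner points, which may appear when a non-Steiner cover is restricted to a subset. We use stars for this.

\begin{lemma}\label{lem:stars}
Let $\eps\le1/10$. Suppose that for every $\Delta>0$ there are maps $c_1,\dots,c_g:X\to X$ with the following property. Whenever $\delta(x,y)\le2\Delta$, some $j$ satisfies
\begin{equation}\label{eq:center}
c_j(x)=c_j(y)\qquad\text{and}\qquad\delta(x,c_j(x))+\delta(y,c_j(y))\le t\,\delta(x,y)+2\eps t\Delta.
\end{equation}
Then $X$ has $3g$ local forests of stretch $t$ without Steiner points.
\end{lemma}
\begin{proof}
Let $\Delta,N,S$ be as in Definition~\ref{def:local}. Compose $c_j$ with a fixed nearest-point map to $N$, and call the result $c'_j$. For $c_j'$, the sum in \eqref{eq:center} is at most $t\,\delta(x,y)+6\eps t\Delta\le3t\Delta$.

Fix $j$. Draw an arc from $x$ to $c'_j(x)$ for each $x\in S$ with $0<\delta(x,c'_j(x))\le3t\Delta$. This digraph has out-degree at most one, so it has a proper $3$-coloring. The arcs whose heads have a given color form a forest of stars, of weight at most $3t\Delta|S|$ and component diameter at most $6t\Delta$. All arcs with the same head lie in the same star. So distinct $x,y\in S$ with $\delta(x,y)\le2\Delta$ that satisfy \eqref{eq:center} are joined through $c'_j(x)$ in one of the three forests.
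\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Theorem~\ref{thm:sharp} with $(\gamma_0,t_0)=(\gamma,t)$ and Lemma~\ref{lem:two}, after scaling $\eps$.

Now let the given cover be non-Steiner, and assume $\eps\le1/10$. Given $\Delta$, put $\theta=\eps t\Delta$ and $m=\lceil2/\eps\rceil+1$. Root each tree $T$ of the cover. For $0\le j<m$, keep the edges of $T$ whose endpoints have the same value of $\lfloor(\dep/\theta-j)/m\rfloor$. Let $c_{T,j}(x)$ be the top vertex of the component of $x$.

Suppose that $\delta(x,y)\le2\Delta$. Choose $T$ with $\delta_T(x,y)\le t\,\delta(x,y)$, let $z$ be the lowest common ancestor of $x$ and $y$, and let $j=\lfloor\dep(z)/\theta\rfloor\bmod m$. The $x$--$y$ path has length at most $(m-1)\theta$, so all its edges are kept. The top vertex of its component is within distance $\theta$ of $z$ in $T$. Thus \eqref{eq:center} holds for $c_{T,j}$. By Lemma~\ref{lem:stars}, $X$ has $O(\gamma/\eps)$ local forests of stretch $t$ without Steiner points. Apply Lemmas~\ref{lem:build} and~\ref{lem:two}, and scale $\eps$.
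\end{proof}

\section{Lower bound on a weighted cycle}\label{sec:lb}
We show next that the constant in Theorem~\ref{thm:main} is the right one, even when Steiner points are allowed.
\lbthm*
\begin{proof}
Take a path $x_0,\dots,x_m$ with edges of weight $1/m$, where $m$ is large, and add the edge $x_0x_m$ of weight $1-2\eps$. Then $W=1$. Some tree $T$ of the cover has an $x_0$--$x_m$ path $P$ with
\[
1-2\eps\le w(P)\le(1+\eps)(1-2\eps)\le1-\eps.
\]
Call $x_i$ a \emph{middle point} if $\eps\le i/m\le1-\eps$. A middle point $x$ satisfies $1=\delta(x_0,x)+\delta(x,x_m)\le w(P)+2\delta_T(x,P)$, so $\delta_T(x,P)\ge\eps/2$.

Delete the edges of $P$ from $T$, and let $K$ be a component with $s\ge1$ middle points. Then $w(K)\ge\eps/2$. Middle points $x_i,x_j$ are at distance $|i-j|/m$, so also $w(K)\ge(s-1)/m$. Hence $s/m\le w(K)(1+2/(\eps m))$. There are at least $(1-2\eps)m-1$ middle points. Summing over the components,
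\[
w(T)\ge1-2\eps+\frac{1-2\eps-1/m}{1+2/(\eps m)},
\]
which is at least $2-5\eps$ for large $m$.
\end{proof}

\section{From tree covers to light spanners in specific metrics}\label{sec:app}
It remains to derive the applications. We rely on the following result for trees.

\begin{theorem}[\cite{BM25}]\label{thm:bm}
For all $k\ge1$, the metric of a weighted $n$-vertex tree $T$ has a $1$-spanner with hop-diameter $k$ and weight $O(kn^{2/k})\cdot w(T)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:hop}]
Apply Theorem~\ref{thm:bm} to each tree of the non-Steiner cover from Theorem~\ref{thm:main}, and take the union. Resetting each edge weight to the distance in $X$ can only shorten paths and reduce the total weight.
\end{proof}

For minor-free graphs we use two more known results. In a graph with a linear order on its vertices, $u$ is \emph{weakly $\ell$-reachable} from $v$ if some $v$--$u$ path with at most $\ell$ edges has $u$ as its smallest vertex.

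\begin{theorem}[\cite{CCL24a}]\label{thm:shortcut}
Let $G$ be a connected weighted $K_h$-minor-free graph. Its metric has an $(O_h(1),3/2)$-tree cover. Moreover, for every $\theta>0$, its vertices can be partitioned into connected clusters of diameter at most $\theta$ with the following property. In the graph obtained by contracting the clusters, the clusters of any $x$ and $y$ are joined by a path with $O_h(\lceil\delta(x,y)/\theta\rceil)$ edges, all of whose clusters meet a shortest $x$--$y$ path of $G$.
\end{theorem}

\begin{theorem}[\cite{HOQ17}]\label{thm:wcol}
For every $\ell$, each $K_h$-minor-free graph has a linear order in which at most $O_{h,\ell}(1)$ vertices are weakly $\ell$-reachable from any vertex.
\end{theorem}

\minorthm*
\begin{proof}
We may assume $\eps\le1/10$. We verify the hypothesis of Lemma~\ref{lem:stars} with $t=1$, by a standard coloring argument. Apply Theorem~\ref{thm:shortcut} with $\theta=\eps\Delta$. For pairs at distance at most $2\Delta$, the cluster paths have at most $\ell=O_h(1/\eps)$ edges. The contracted graph is $K_h$-minor-free; order it by Theorem~\ref{thm:wcol} with parameter $2\ell$. Color it greedily in this order with $g=O_{h,\eps}(1)$ colors, so that each cluster differs in color from all other clusters weakly $2\ell$-reachable from it.

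If two clusters are weakly $\ell$-reachable from a common cluster, then the smaller is weakly $2\ell$-reachable from the larger, so their colors differ. Fix a vertex in every cluster. Let $c_j(x)$ be the fixed vertex of the unique cluster of color $j$ that is weakly $\ell$-reachable from the cluster of $x$. If there is none, let $c_j(x)=x$.

For $\delta(x,y)\le2\Delta$, the smallest cluster on the cluster path is weakly $\ell$-reachable from both ends of that path. It has diameter at most $\eps\Delta$ and meets a shortest $x$--$y$ path. So \eqref{eq:center} holds for its color. Lemmas~\ref{lem:stars}, \ref{lem:build} and~\ref{lem:two} now give the cover, after scaling $\eps$, with $(\gamma_0,t_0)$ from Theorem~\ref{thm:shortcut}. The spanner is obtained by applying Theorem~\ref{thm:bm} to each tree, as above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Every finite subset of $\mathbb R^d$ has a non-Steiner $(1+\eps)$-cover with $O_d(\eps^{1-d}\log(1/\eps))$ trees~\cite{CCL24b}. Every planar metric has a $(1+\eps)$-cover with $O(\eps^{-3}\log(1/\eps))$ trees~\cite{CCL23}. Parts (i) and (ii) follow from Theorem~\ref{thm:sharp}, with the auxiliary cover given by the same results for a fixed value of $\eps$.

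Metrics of doubling dimension $d$ have $(\eps^{-O(d)},1+\eps)$-tree covers~\cite{BFN22}, so (iii) follows from Theorem~\ref{thm:main}.

For (iv), use the $(O(sn^{1/s}),O(s))$-tree cover of~\cite{MN07}, and take its case $s=\log n$ as the auxiliary cover. Theorem~\ref{thm:sharp} with $\eps=1/2$ gives $n^{1/s}\log^{O(1)}n$ trees of lightness $\log^{O(1)}n$. Then apply Lemma~\ref{lem:two}.
\end{proof}

\begin{thebibliography}{CCL+24b}
\bibitem[ADM+95]{ADM95} S. Arya, G. Das, D. M. Mount, J. S. Salowe, and M. Smid. Euclidean spanners: short, thin, and lanky. STOC 1995.
\bibitem[BFN22]{BFN22} Y. Bartal, N. Fandina, and O. Neiman. Covering metric spaces by few trees. \emph{J. Comput. Syst. Sci.}, 2022. Preliminary version in ICALP 2019.
\bibitem[BLW17]{BLW17} G. Borradaile, H. Le, and C. Wulff-Nilsen. Minor-free graphs have light spanners. FOCS 2017.
\bibitem[BM25]{BM25} S. Bhore and L. Milenkovi\'c. Light spanners with small hop-diameter. ICALP 2025. arXiv:2505.04536.
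\bibitem[CCL+23]{CCL23} H.-C. Chang, J. Conroy, H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Covering planar metrics (and beyond): $O(1)$ trees suffice. FOCS 2023.
\bibitem[CCL+24a]{CCL24a} H.-C. Chang, J. Conroy, H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. SODA 2024.
\bibitem[CCL+24b]{CCL24b} H.-C. Chang, J. Conroy, H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Optimal Euclidean tree covers. SoCG 2024.
\bibitem[CCL+25]{CCL25} H.-C. Chang, J. Conroy, H. Le, S. Solomon, and C. Than. Light tree covers, routing, and path-reporting oracles via spanning tree covers in doubling graphs. STOC 2025.
\bibitem[CW16]{CW16} S. Chechik and C. Wulff-Nilsen. Near-optimal light spanners. SODA 2016.
\bibitem[DES10]{DES10} Y. Dinitz, M. Elkin, and S. Solomon. Low-light trees, and tight lower bounds for Euclidean spanners. \emph{Discrete Comput. Geom.}, 2010.
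\bibitem[ES15]{ES15} M. Elkin and S. Solomon. Optimal Euclidean spanners: really short, thin, and lanky. \emph{J. ACM}, 2015.
\bibitem[ES25]{ES25} M. Elkin and I. Shabat. Spanning tree covers for path-separable graphs: trading stretch for size. arXiv:2511.06263, 2025.
\bibitem[HOQ+17]{HOQ17} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 2017.
\bibitem[Jon90]{Jon90} P. W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 1990.
\bibitem[KRY95]{KRY95} S. Khuller, B. Raghavachari, and N. Young. Balancing minimum spanning trees and shortest-path trees. \emph{Algorithmica}, 1995.
\bibitem[LPTT26]{LPTT26} H. Le, H. Pham, C. Than, and T. Tran. Covering planar and minor-free graphs: three trees are both necessary and sufficient for a constant stretch. arXiv:2608.13508, 2026.
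\bibitem[LS19]{LS19} H. Le and S. Solomon. Truly optimal Euclidean spanners. FOCS 2019.
\bibitem[LS23]{LS23} H. Le and S. Solomon. A unified framework for light spanners. STOC 2023.
\bibitem[MN07]{MN07} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 2007.
\bibitem[PPT26]{PPT26} A. Petruschka, N. Petruschka, and E. Tzalik. Almost tight bounds for tree covers. arXiv:2611.36129, 2026.
\end{thebibliography}

\end{document}
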